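\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[nameinlink,capitalise]{cleveref}

\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pmw}{\operatorname{pmw}}
\newcommand{\por}{\operatorname{mp}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Perfect matching width under matching minors:\\ width two and the factor two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giannopoulou, Hatzel and Wiederrecht proved that passing to a matching minor, a brick or a brace at most doubles the perfect matching width, and they characterised the braces of width two.
We show that their factor two is optimal: there is a graph of width two that has a matching minor and a brick of width four.
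In contrast, every brace and every bipartite matching minor of a graph of width two has width at most two.
This extends their characterisation, and their polynomial time recognition algorithm, from braces to all bipartite graphs.
No larger width behaves in this way.
For every $k\geq 3$ we construct a bipartite graph of width at most $k$ with a brace of width at least $\lfloor 7k/4\rfloor-1$.
\end{abstract}

\section{Introduction}

Norine \cite{Nor05} introduced \emph{perfect matching width}, denoted by $\pmw$, as a counterpart of treewidth for graphs with perfect matchings.
For bipartite graphs it has since become the basis of a structure theory for matching minors, which includes a grid theorem \cite{HRW19} and algorithms for counting perfect matchings \cite{GKW21,GTW22}.

Treewidth does not increase under taking minors, and it is determined by the blocks of a graph.
One would like perfect matching width to behave in the same way with respect to matching minors and to bricks and braces.
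Hatzel, Rabinovich and Wiederrecht \cite{HRW19} bounded the width of matching minors of bipartite graphs up to a constant factor.
The best result known to us is due to Giannopoulou, Hatzel and Wiederrecht.

\begin{theorem}[\cite{GHW25}]\label{thm:known}
Let $G$ be a matching covered graph.
\begin{enumerate}
\item If $H$ is a matching minor, a brick or a brace of $G$, then $\pmw(H)\leq 2\pmw(G)$.
\item Some brick or brace $H$ of $G$ satisfies $\pmw(G)\leq\pmw(H)$.
\end{enumerate}
\end{theorem}

The same paper identifies the braces of width two as the spanning subgraphs of the \emph{bipartite ladders} and recognises them in polynomial time.
It leaves open whether a bipartite graph of width two can have a brace of width three or four, and for this reason its characterisation is confined to braces.
For all bipartite graphs it characterises width two only for the more restrictive $M$-perfect matching width, for which $C_4$ and $K_{3,3}$ are the only braces of width two.

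We settle this question and determine the best constant in \cref{thm:known}.
In \cref{sec:two} we remove the factor two for bipartite graphs found inside a graph of width two.

\begin{theorem}\label{thm:two}
Let $G$ be a matching covered graph with $\pmw(G)\leq 2$.
Then every brace of $G$ and every bipartite matching minor of $G$ has perfect matching width at most two.
\end{theorem}

\begin{theorem}\label{thm:char}
For a bipartite matching covered graph $B$ the following are equivalent.
\begin{enumerate}
\item $\pmw(B)\leq 2$.
\item Every brace of $B$ has perfect matching width at most two.
\item Every brace of $B$ is a spanning subgraph of a bipartite ladder.
\end{enumerate}
Moreover, given any bipartite graph with a perfect matching, one can in polynomial time find a perfect matching decomposition of width at most two or decide that there is none.
\end{theorem}

It is natural to hope that the factor two can be removed altogether.
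In \cref{sec:four} we show that it cannot even be lowered, and that the word `bipartite' is needed in \cref{thm:two}.

\begin{theorem}\label{thm:four}
There is a matching covered graph of perfect matching width two that has a matching minor of width four and a brick of width four.
\end{theorem}

In \cref{sec:large} we show that the bound $\pmw(G)\leq 2$ in \cref{thm:two} cannot be relaxed either, and that the loss grows linearly with the width.

\begin{theorem}\label{thm:large}
For every $k\geq 3$ there is a bipartite matching covered graph $B$ with $\pmw(B)\leq k$ and a brace $H$ of $B$ that is a matching minor of $B$ and satisfies $\pmw(H)\geq\lfloor 7k/4\rfloor-1>k$.
\end{theorem}

Thus, for $k\geq 2$, the graphs of width at most $k$ are never closed under matching minors, and the bipartite ones are closed exactly when $k=2$.
We attain the ratio two only at width two and only with non-bipartite graphs.
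For bipartite graphs, and in the limit of large width, our results place the best ratio between $7/4$ and $2$, and we leave its exact value open.

There is a parallel with digraphs.
Adler \cite{Adl07} showed that directed treewidth can increase under butterfly minors, whereas cyclewidth \cite{HRW19} and some variants of directed treewidth \cite{KHK25} cannot.
Our proofs do not use these results.

\subsection{Preliminaries}

Graphs are finite and simple.
A connected graph is \emph{matching covered} if each of its edges lies in a perfect matching.
A subgraph $H$ of $G$ is \emph{conformal} if both $H$ and $G-V(H)$ have perfect matchings.
A \emph{bicontraction} identifies a vertex of degree two with its two neighbours, and a \emph{matching minor} arises from a conformal subgraph by bicontractions.
A \emph{bisplit} is the reverse operation: it replaces a vertex by two copies, each of which receives at least one of its edges, and adds a \emph{connector} adjacent to just the two copies.
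Bisplits preserve the properties of being matching covered and of being bipartite.

An edge \emph{crosses} a set $X\subseteq V(G)$ if exactly one of its ends is in $X$.
The \emph{matching porosity} $\por_G(X)$, or $\por(X)$, is the largest number of edges of a perfect matching that cross $X$.
It has the parity of $|X|$, it is the same for $X$ and its complement $\overline X$, and it changes by at most one when a vertex is added to or removed from $X$.

A \emph{perfect matching decomposition} of $G$ is a tree $T$ whose inner vertices have degree three and whose leaves are identified with the vertices of $G$.
Each edge of $T$ partitions $V(G)$ into two \emph{sides}.
The \emph{width} of $T$ is the largest porosity of a side, and $\pmw(G)$ is the smallest width of a decomposition.

We describe decompositions from the leaves upwards.
A set $X$ is \emph{$k$-buildable} if $\por(X)\leq k$ and $X$ is a single vertex or the disjoint union of two $k$-buildable sets.
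Every non-empty set of at most $k$ vertices is $k$-buildable, and $\pmw(G)\leq k$ if $V(G)$ is $k$-buildable.

Edges that lie in no perfect matching do not affect porosities.
After deleting them, the components are conformal and matching covered.
Decompositions of two components can be combined without increasing the width, by subdividing an edge in each and joining the two new vertices.
Hence $\pmw(G)$ is at most the largest width of these components.

\subsubsection*{Tight cuts, bricks and braces}

A set $Z$ in a matching covered graph induces a \emph{tight cut} if $\por(Z)=1$.
The cut is \emph{trivial} if $Z$ or $\overline Z$ is a single vertex.
Shrinking $Z$ to one vertex is a \emph{tight cut contraction}, and a bicontraction is a special case.
A matching covered graph with only trivial tight cuts is a \emph{brace} if it is bipartite and a \emph{brick} otherwise.
Repeatedly replacing a graph by the two contractions of a non-trivial tight cut yields the bricks and braces \emph{of} the graph.
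They do not depend on the cuts chosen and can be computed in polynomial time \cite{Lov87}.

Bipartite graphs have colour classes $V_1$ and $V_2$, and we put $\beta(X)=|X\cap V_2|-|X\cap V_1|$.
We call $X$ \emph{closed} if $N(X\cap V_1)\subseteq X$.
Every perfect matching has exactly $\beta(X)$ edges crossing a closed set $X$.
Unions and intersections of closed sets are closed.

\begin{theorem}[\cite{LP86,Plu80,Plu86}]\label{thm:brace}
Let $B$ be a bipartite graph with $|V_1|=|V_2|=n\geq 3$.
Then $B$ is a brace if and only if $|N(S)|\geq|S|+2$ for all $S\subseteq V_1$ with $1\leq|S|\leq n-2$.
In this case $B$ is $3$-connected, and any two disjoint edges lie in a common perfect matching.
\end{theorem}

The \emph{bipartite ladder} $L_n$ has colour classes $\{v_1,\dots,v_n\}$ and $\{u_1,\dots,u_n\}$, with $v_i$ adjacent to $u_j$ exactly when $j\leq i+2$.

\begin{theorem}[\cite{GHW25}]\label{thm:ladder}
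A brace $B$ on $2n$ vertices satisfies $\pmw(B)\leq2$ if and only if it is a spanning subgraph of $L_n$.
This can be decided, and a decomposition of width at most two found, in polynomial time.
\end{theorem}

\section{Bipartite Graphs of Perfect Matching Width Two}\label{sec:two}

A decomposition of $G$ need not tell us where to put a vertex that results from a contraction.
We therefore do not try to keep the tree.
We only record, for each of its edges, which side contains an odd part of each contracted set, and we extract an embedding into a ladder from these parities.

\subsection{Odd models}

An \emph{odd model} of $H$ in $G$ is a family $(Z_v)_{v\in V(H)}$ of pairwise disjoint odd subsets of $V(G)$ such that $G-\bigcup_vZ_v$ has a perfect matching, and so does $G[Z_u\cup Z_v]$ for every edge $uv$ of $H$.
This is a weak form of the models of matching minors in \cite{NT07,GKW21}.
For $X\subseteq V(G)$ we put
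\[
X^*=\{v\in V(H) : |X\cap Z_v|\text{ is odd}\}.
\]
For a single tight cut, these parities and the inequality below already appear in \cite{GHW25}.

\begin{lemma}\label{lem:model}
If $H$ arises from $G$ by a sequence of bicontractions, tight cut contractions and passages to conformal subgraphs, then $H$ has an odd model in $G$.
For every odd model, $\por_H(X^*)\leq\por_G(X)$ for all $X\subseteq V(G)$.
\end{lemma}

\begin{proof}
For a single operation, assign the contracted set to the new vertex and singletons to all other vertices.
The conditions are clear for conformal subgraphs and bicontractions.
If $Z$ induces a tight cut and $uz$ is an edge with $u\notin Z$ and $z\in Z$, then a perfect matching containing $uz$ restricts to a perfect matching of $G[Z\cup\{u\}]$.
Odd models compose: if $(Y_x)$ is an odd model of $J$ in $H$, then the sets $\bigcup_{v\in Y_x}Z_v$ form an odd model of $J$ in $G$, since each edge $uv$ of a matching of $H$ can be replaced by a perfect matching of $G[Z_u\cup Z_v]$.

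The same replacement turns a perfect matching $M$ of $H$ into a matching that extends to a perfect matching $M'$ of $G$.
If $uv\in M$ crosses $X^*$, then $|X\cap(Z_u\cup Z_v)|$ is odd, so an edge of $M'$ inside $Z_u\cup Z_v$ crosses $X$.
\end{proof}

\subsection{Cuts of porosity two in braces}

Let $B$ be a brace on $2n\geq 8$ vertices.
We call a bipartition $\{X,\overline X\}$ of $V(B)$ \emph{wide} if $\por(X)\leq2$ and both parts have at least three vertices.
The first lemma is essentially the imbalance lemma of \cite{GHW25}, and we include its short proof.

\begin{lemma}\label{lem:wide}
One part of a wide bipartition has the form $P=S\cup N(S)$, where $S\subseteq V_1$, $1\leq |S|\leq n-3$ and $\beta(P)=2$.
\end{lemma}

\begin{proof}
Since $B$ is a brace, the porosity is two.
So both parts are even and $\beta(X)\in\{0,\pm2\}$.
Suppose $\beta(X)=0$.
Then every perfect matching has equally many crossing edges at $X\cap V_1$ and at $X\cap V_2$, hence at most one of each kind.
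By \cref{thm:brace} the crossing edges of each kind pairwise intersect, so they form a star.
The two centres then separate $B$, contradicting $3$-connectivity.

Thus some part $P$ has $\beta(P)=2$.
It is closed, because a perfect matching containing a crossing edge at $S=P\cap V_1$ would have four crossing edges.
From $4\leq|P|\leq2n-4$ we get $1\leq|S|\leq n-3$, and \cref{thm:brace} gives $N(S)=P\cap V_2$.
\end{proof}

We call $P$ the \emph{positive part} of the bipartition.

\begin{lemma}\label{lem:sum}
Let $P_1$ and $P_2$ be positive parts of wide bipartitions.
Then $P_1\sd P_2$ is not a part of a wide bipartition, and its complement has more than two vertices.
\end{lemma}

\begin{proof}
As $\beta(P_2)-\beta(\overline{P_1})=4$, the sets $P_2$ and $\overline{P_1}$ differ in at least four vertices.
This is the second claim.

Suppose $P_1\sd P_2$ is a part of a wide bipartition.
Then $4-2\beta(P_1\cap P_2)=\beta(P_1\sd P_2)=\pm2$.
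So one of the closed sets $P_1\cap P_2$ and $P_1\cup P_2$ has $\beta=1$ and induces a tight cut, which must be trivial.

If $\beta(P_1\cap P_2)=1$, then $P_1\cap P_2=\{q\}$ with $q\in V_2$.
Moreover $\beta(P_1\sd P_2)=2$, so $P_1\sd P_2$ is closed by \cref{lem:wide}.
But $q$ lies outside this set and has a neighbour in $P_1\cap V_1\subseteq P_1\sd P_2$, a contradiction.

If $\beta(P_1\cup P_2)=1$, then $\overline{P_1\cup P_2}=\{p\}$ with $p\in V_1$.
Now $\overline{P_1\sd P_2}=(P_1\cap P_2)\cup\{p\}$ is the positive part, so $N(p)\subseteq P_1$.
Hence $P_1\cup\{p\}$ is closed with $\beta=1$ and induces a non-trivial tight cut, a contradiction.
\end{proof}

\subsection{Finding the ladder}

\begin{proposition}\label{prop:ladder}
If a brace $B$ on $2n$ vertices has an odd model in a graph $G$ with $\pmw(G)\leq2$, then $B$ is a spanning subgraph of $L_n$.
\end{proposition}

\begin{proof}
For $n\leq3$ we have $L_n=K_{n,n}$, so let $n\geq4$.
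Let $T$ be a decomposition of $G$ of width at most two.
By \cref{lem:model}, an edge $e$ of $T$ with sides $X$ and $\overline X$ yields a bipartition $\{X^*,\overline X{}^*\}$ of $V(B)$ of porosity at most two, possibly with an empty part.
If this bipartition is wide, we call $e$ wide and write $P_e=S_e\cup N(S_e)$ for the positive part.
Otherwise let $R_e$ be the part with at most two vertices.
Edges at leaves are not wide.

At an inner vertex of $T$, the three sides facing away from it partition $V(G)$.
As all sets $Z_v$ are odd, we obtain:
\begin{equation}\label{eq:node}
\parbox{0.85\textwidth}{If we pick one part for each of the three edges at an inner vertex, then the symmetric difference of these parts is $\emptyset$ or $V(B)$.}
\end{equation}
By \eqref{eq:node} and \cref{lem:sum}, no vertex meets three wide edges, and $|P_e\sd P_f|\leq 2$ whenever $e$ and $f$ are adjacent wide edges.
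So the wide edges form disjoint paths.
If $e$ is an end edge of such a path, then \eqref{eq:node} shows that $P_e$ or its complement has at most four vertices, that is, $|S_e|\in\{1,n-3\}$.

We claim that one of these paths $e_1,\dots,e_r$ has $|S_{e_1}|=1$ and $|S_{e_r}|=n-3$.
Suppose not.
Then $n\geq5$ or there is no wide edge, and on each path the two end edges have the same value of $|S_e|$.
Put $R_e=P_e$ along the paths where this value is $1$, and $R_e=\overline{P_e}$ along the others.
At an inner vertex with zero, one or two wide edges, the symmetric difference of the three sets $R_e$ has at most $6$, $8$ or $4$ elements respectively.
In each case this is less than $2n$, so the symmetric difference is empty by \eqref{eq:node}.
Now take the symmetric difference over all inner vertices.
Edges between inner vertices cancel, so the sets $R_e$ of the edges at leaves have empty symmetric difference.
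But a leaf in $Z_v$ contributes $\{v\}$, all other leaves contribute $\emptyset$, and each $Z_v$ is odd.
So this symmetric difference is $V(B)$, a contradiction.

Take a path as in the claim and let $U_j=S_{e_1}\cup\dots\cup S_{e_j}$.
Consecutive positive parts differ in at most two vertices and have the same value of $\beta$.
Hence $P_{e_{j+1}}\setminus P_{e_j}$ contains at most one vertex of each colour class.
It follows that either $U_{j+1}=U_j$, or $U_{j+1}$ has one more vertex and at most one more neighbour than $U_j$.
Also $|U_1|=1$, $|N(U_1)|=3$ and $|U_r|\geq n-3$.
List $V_1$ as $v_1,\dots,v_n$ in order of appearance in the sets $U_j$, with the remaining vertices last.
Then $|N(\{v_1,\dots,v_i\})|\leq i+2$ for all $i$, where the case $i\geq n-2$ is trivial.
Numbering $V_2$ in order of appearance in these neighbourhoods embeds $B$ into $L_n$.
\end{proof}

\begin{proof}[Proof of \cref{thm:two}]
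For the braces of $G$, combine \cref{lem:model}, \cref{prop:ladder} and \cref{thm:ladder}.
Let $H$ be a bipartite matching minor of $G$, and let $H'$ be a component of the graph formed by the edges of $H$ that lie in perfect matchings.
Every brace of $H'$ has an odd model in $G$ and hence width at most two.
By \cref{thm:known}~ii) we get $\pmw(H')\leq2$, and so $\pmw(H)\leq 2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:char}]
The equivalences follow from \cref{thm:two}, \cref{thm:known}~ii) and \cref{thm:ladder}.
For the algorithm, delete the edges that lie in no perfect matching, compute the braces of all components, and apply \cref{thm:ladder} to each.
All these braces have odd models in the input graph.
So if one of them is rejected, the input has width at least three by \cref{prop:ladder}.
Otherwise we undo the tight cut contractions as in \cite{GHW25}: take the decompositions of the two contractions, delete the leaves of the two contraction vertices, and join their former neighbours.
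This does not increase the width.
Finally we combine the components.
\end{proof}

\section{A Brick of Width Four in a Graph of Width Two}\label{sec:four}

Our example is built from pairs of ladders that share one vertex.
In a decomposition of width three, parity forces the two ladders to be swept one after the other, and each of them then needs the shared vertex on its own side.
Bisplitting the shared vertex resolves this conflict.

\subsection{The construction}

Let $m=23$ and $n=45$.
A \emph{gadget} $\Gamma$ has the vertices
\[
x_1,\dots,x_n,\ b_0,\dots,b_n,\qquad x'_1,\dots,x'_n,\ b'_0,\dots,b'_n,\qquad w,
\]
which are distinct except that $b_m=b'_m$.
We call this shared vertex $v$.
The edges are $x_jb_i$ and $x'_jb'_i$ for $i\leq j$, and $b_ib'_j$, $wb_i$ and $wb'_j$ for $i,j>m$.
Note that $|V(\Gamma)|=4n+2$ is even.

The edges $x_jb_j$ are the \emph{steps} of the \emph{left ladder}, and the edges $x'_jb'_j$ are those of the \emph{right ladder}.
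In each ladder the steps with $j<m$ form the \emph{tail} and those with $j>m$ form the \emph{head}.
The left tail, left head, right head and right tail are the four \emph{stages} $S_1,S_2,S_3,S_4$.
Each has $22$ steps, and six vertices of $\Gamma$ lie in no stage.

The graph $H$ consists of seven disjoint gadgets and four further vertices $u,u',y,o$.
We add the edges $uu'$, $ou$, $ou'$ and $oy$.
In every gadget we join $u$ to all $x_j$, $u'$ to all $x'_j$, and $y$ to $v$.
Exchanging primed and unprimed vertices is an automorphism of $H$, which we call \emph{mirroring}.
For a gadget $\Gamma$ we write $\Gamma^+=H[V(\Gamma)\cup\{u,u'\}]$.

A \emph{thread} in the left ladder is given by a start $z\in\{u,b_0\}$ and indices $j_1<\dots<j_r$.
It consists of the edges $zx_{j_1},b_{j_1}x_{j_2},\dots,b_{j_{r-1}}x_{j_r}$.
It \emph{uses} the steps $j_1,\dots,j_r$, and its \emph{end} is $b_{j_r}$, or $z$ if $r=0$.
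Threads in the right ladder are mirror images of these.
We need the following matchings and their mirror images.

\begin{enumerate}[label=(M\arabic*)]
\item Take threads from $u$, $u'$, $b_0$ and $b'_0$ that use no step twice and do not use the step $x'_mv$.
The first three end in heads, and the last uses only steps of the tail.
Match the ends of the first two with each other, the end of the third with $w$, and the end of the fourth with $x'_m$.
Add all unused steps except $x'_mv$.
This is a perfect matching of $\Gamma^+$.
\item The same construction without the threads from $u$ and $u'$ gives a perfect matching of $\Gamma$.
\item The edges $yv$, $b_0x_m$, $b'_0x'_m$, $u'x'_n$ and $b'_nw$, together with all steps disjoint from them, form a perfect matching of $H[V(\Gamma)\cup\{u',y\}]$.
\end{enumerate}

These extend to perfect matchings of $H$ by adding $oy$, or $oy$ and $uu'$, or $ou$ respectively, together with arbitrary perfect matchings of the other gadgets.
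Every edge of $H$ occurs in one of these extensions or their mirror images, so $H$ is matching covered.
The matchings (M2) and their mirror images cover all edges of $\Gamma$ except those of the form $b_ib'_j$ with $i,j>m$.
The covered edges form a connected spanning subgraph, so:
\begin{equation}\label{eq:elementary}
\text{every non-empty proper subset of $V(\Gamma)$ is crossed by a perfect matching of $\Gamma$.}
\end{equation}

We obtain $G$ from $H$ by three bisplits for each gadget.
The edges from $u$ to the gadget are moved to a new copy $\hat u$, which is attached to $u$ by a connector $c$.
In the same way we create $\hat u'$ and $c'$.
The vertex $v$ is split into $b_m$, which keeps $y$ and the neighbours in the left ladder, and $b'_m$, which keeps those in the right ladder.
Their connector is $d$.
Then $G$ is matching covered, and $H$ arises from $G$ by bicontractions.

\begin{lemma}\label{lem:G}
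$\pmw(G)\leq2$.
\end{lemma}

\begin{proof}
Suppose that $I\subseteq X$, that $P$ is disjoint from $I$, that $N(I)\subseteq P\cap X$, and that every edge crossing $X$ has an end in $P$.
A perfect matching matches $I$ into $P$ by edges inside $X$, so $\por(X)\leq|P|-|I|$.
In particular, if $|X|$ is even and $|P|-|I|\leq3$, then $\por(X)\leq2$.

Fix a gadget.
For $0\leq j\leq n$ let $I_j=\{x_1,\dots,x_j\}$, $P_j=\{\hat u,b_0,\dots,b_j\}$ and $A_j=I_j\cup P_j$.
Then $\por(A_j)\leq2$, and $A_j$ grows by two vertices at a time.
So $A_n$ is $2$-buildable, and so is the corresponding set $A'_n$ of the right ladder.
The complement of $A'_n\cup\{d,w\}$ is even and satisfies the conditions above with $I=I_n$ and $P=P_n\cup\{\hat u'\}$.
Hence $A'_n\cup\{d,w\}$ is $2$-buildable.

The even set $W=A_n\cup A'_n\cup\{d,w\}$ is crossed only by $\hat uc$, $\hat u'c'$ and $b_my$, so it is $2$-buildable.
Any union of the sets $W\cup\{c,c'\}$ of different gadgets is even, and all edges crossing it have an end in $\{u,u',y\}$.
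So all these unions are $2$-buildable.
Adding $\{u,u'\}$ and then $\{y,o\}$ to the union of all seven shows that $V(G)$ is $2$-buildable.
\end{proof}

\subsection{Cuts of porosity three in a gadget}

Call a bipartition of $V(\Gamma)$ \emph{cheap} if one of its parts $X$ satisfies $\por_{\Gamma^+}(X)\leq3$.
Fix a cheap bipartition and such a part $X$.
Give the vertices of $X$ the colour $1$ and all other vertices of $\Gamma^+$, including $u$ and $u'$, the colour $0$.

We order the steps of the four stages linearly: first the left ones by increasing index, then the right ones by decreasing index.
A \emph{block} is a pair of steps of one stage whose four vertices have the same colour.
A \emph{trace} is a sequence of blocks, each entirely preceding the next, that contains at least one block of every stage.
A \emph{change} is a pair of consecutive blocks of different colours.
It \emph{lies in} a stage or a ladder if both of its blocks do.

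\begin{lemma}\label{lem:trace}
For a cheap bipartition the following hold.
\begin{enumerate}
\item At most three steps of the stages have ends of different colours.
In particular, every stage contains a block.
\item If some trace has a change, then both parts are odd.
\item A trace has at most two changes.
If one of them lies in a tail, then it is the only one.
\item If a trace has exactly one change and it lies in $S_2$, then $v$ has the colour of the first block.
If it lies in $S_3$ instead, then $v$ has the colour of the last block.
\end{enumerate}
\end{lemma}

\begin{proof}
Any four steps of the stages lie in a matching (M2), which extends to $\Gamma^+$ by $uu'$.
This proves i).

Consider a trace with colours $c_1,\dots,c_r$ and at least one change.
Let $\ell$ be the number of times the colour switches in the sequence $0,c_1,\dots,c_r,0$.
Then $\ell$ is even and positive.
Let $t$ be the number of changes in the left ladder and $\tau$ the number of those in the left tail.
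Let $\varepsilon=1$ if the last left block and $w$ have different colours, and $\varepsilon=0$ otherwise.
Define $t',\tau',\varepsilon'$ by mirroring.
If there is a change between the two ladders, then $\varepsilon+\varepsilon'=1$.

In (M1), let the threads from $u$ and $u'$ use one step of each block of the trace.
Let the thread from $b_0$ use the other step of each left block, and let the thread from $b'_0$ use the other step of each block in $S_4$.
The first two threads and the edge between their ends contain $\ell$ crossing edges.
The third thread and the edge at $w$ contain at least $t+\varepsilon$, and the fourth contains at least $\tau'$.
Together with the mirror image of this argument we get
\begin{equation}\label{eq:count}
\ell+t+\varepsilon+\tau'\leq\por_{\Gamma^+}(X)\leq3
\qquad\text{and}\qquad
\ell+t'+\varepsilon'+\tau\leq\por_{\Gamma^+}(X)\leq3 .
\end{equation}
Hence $\ell=2$, and there are at most two changes.
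One of $t,t',\varepsilon,\varepsilon'$ is positive, so the porosity is three and $|X|$ is odd.
As $|V(\Gamma)|$ is even, ii) follows.
If $\tau\geq1$, then $t\geq 1$, and \eqref{eq:count} forces $t=1$ and $t'=\varepsilon=\varepsilon'=0$.
So there is no other change.
With mirroring this proves iii).

For iv), let the only change lie in $S_2$ and suppose $v$ does not have colour $c_1$.
We have already counted three crossing edges in the matching above.
If $x_m$ has colour $c_1$, then the unused step $x_mv$ is a fourth.
Otherwise $x_m$ and $v$ have the same colour, and we let the thread from $b_0$ also use the step $x_mv$.
The steps it uses just before and just after both have colour $c_1$, so we gain two crossing edges.
Both cases are impossible.
The statement for $S_3$ follows by mirroring.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:reduce}
If $T$ is a decomposition of $H$ of width at most three, then there is a gadget $\Gamma$ on which every edge of $T$ induces a cheap bipartition.
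\end{lemma}

\begin{proof}
An edge of $T$ \emph{splits} a gadget if both of its sides meet the gadget.
By \eqref{eq:elementary}, no edge splits more than three gadgets.
Let $Q$ be the path from $u$ to $u'$ in $T$.
For an edge $e$ of $Q$ let $X_e$ be the side containing $u$.
These sets are nested.

Consider the edges $e$ of $Q$ with $y,o\notin X_e$.
If $X_e$ contains a whole gadget, then the matching (M3) in that gadget and the edge $ou$ provide three crossing edges.
Since they extend by arbitrary perfect matchings of the other gadgets, \eqref{eq:elementary} shows that $e$ splits no gadget.
Among the remaining edges under consideration, take the one with the largest set $X_e$.
It splits every gadget that meets $X_e$.
Hence all edges of $Q$ with $y,o\notin X_e$ together split at most three gadgets.
By mirroring, the same holds for the edges of $Q$ with $y,o\in X_e$.
So some gadget $\Gamma$ is split by no edge of either kind.
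These edges induce on $\Gamma$ the bipartition with an empty part, which is cheap.

Every perfect matching of $\Gamma^+$ extends to a perfect matching of $H$ containing $oy$.
If $e$ lies on $Q$ and separates $o$ from $y$, this gives $\por_{\Gamma^+}(X_e\cap V(\Gamma^+))\leq2$.
Removing $u$ yields $\por_{\Gamma^+}(X_e\cap V(\Gamma))\leq3$.
If $e$ does not lie on $Q$, then its side $X$ avoiding $u$ and $u'$ satisfies $\por_{\Gamma^+}(X\cap V(\Gamma))\leq\por_H(X)\leq3$.
\end{proof}

\begin{proposition}\label{prop:H}
$\pmw(H)\geq4$.
\end{proposition}

\begin{proof}
Suppose not, and take $T$ and $\Gamma$ as in \cref{lem:reduce}.
We intersect all sides with $V(\Gamma)$, and we call an edge of $T$ \emph{central} if both of its sides have at least $18$ vertices.

By \cref{lem:trace}~i), a side that contains no block has at most $6+3+8=17$ vertices.
So both sides of a central edge contain a block, and we can choose one block from each stage such that both colours occur.
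By \cref{lem:trace}~ii), both sides are odd.
Since $|V(\Gamma)|$ is even, no vertex of $T$ meets three central edges.

There is a central edge, as otherwise directing each edge towards its larger side would produce an inner vertex showing $|V(\Gamma)|\leq3\cdot17$.
Every edge between two central edges is central.
Hence the central edges form a path.
Their sides give a chain $Y_1\subseteq\dots\subseteq Y_r$ of parts of cheap bipartitions with
\[
|Y_1|\leq34,\qquad |Y_{i+1}\setminus Y_i|\leq17,\qquad |V(\Gamma)\setminus Y_r|\leq34 .
\]

Each stage $S_h$ has $44$ vertices.
Let $i_h$ be the first index such that $Y_{i_h}$ contains at least nine of them.
This index exists, and $Y_{i_h}$ contains at most $34$ of them.
By \cref{lem:trace}~i), both $Y_{i_h}$ and its complement contain at least three steps of $S_h$.
The shortest initial segment of $S_h$ that contains a block has at most one step of the other colour, so a block of the other colour follows it.
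Thus:
\begin{equation}\label{eq:cut}
\parbox{0.85\textwidth}{For the bipartition given by $Y_{i_h}$, the stage $S_h$ contains two blocks of different colours, one entirely preceding the other.}
\end{equation}
From now on we use only \eqref{eq:cut} and the fact that the sets are nested.
By reversing and complementing the chain if necessary, we may assume $i_1\leq i_4$.

By \eqref{eq:cut} and \cref{lem:trace}~iii), for the bipartition given by $Y_{i_1}$ all blocks of $S_2$, $S_3$ and $S_4$ have the same colour.
Some block of $S_4$ is disjoint from $Y_{i_4}\supseteq Y_{i_1}$.
So $Y_{i_1}$ contains no block of $S_2$ or $S_3$, and therefore $i_1<i_2,i_3$.
Symmetrically, $i_2,i_3<i_4$.

Consequently $Y_{i_2}$ contains a block of $S_1$ and is disjoint from a block of $S_4$.
Form a trace from these two blocks, the two blocks of $S_2$ given by \eqref{eq:cut}, and any block of $S_3$.
It has an odd number of changes, hence exactly one, and this change lies in $S_2$.
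It follows that $Y_{i_2}$ contains no block of $S_3$, so $i_2<i_3$.
Moreover $v\in Y_{i_2}$ by \cref{lem:trace}~iv).
The symmetric argument gives $v\notin Y_{i_3}$, which contradicts $Y_{i_2}\subseteq Y_{i_3}$.
\end{proof}

\begin{proof}[Proof of \cref{thm:four}]
By \cref{lem:G}, \cref{prop:H} and \cref{thm:known}~i) we have $4\leq\pmw(H)\leq2\pmw(G)\leq4$.
By \cref{thm:known}~ii), some brick or brace $J$ of $H$ has width at least four.
Since $H$ arises from $G$ by tight cut contractions, $J$ is also a brick or brace of $G$.
So its width is exactly four, and by \cref{thm:two} it is a brick.
\end{proof}

\section{Bipartite Graphs of Larger Width}\label{sec:large}

Here the width increases for a different reason.
We use a few vertices that have neighbours in a large number of branches of a tree.
A decomposition can place such a vertex in only one branch, but after bisplitting it can place a copy in every branch.

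Fix $k\geq3$ and put
\[
s=\lfloor3k/4\rfloor-1\geq1,\qquad t=k-s\geq2 .
\]
Choose $q$ with $2^q\geq4s$, and let $U$ be a complete binary tree of height $2kq$ with root $\rho$.
To each leaf $x$ of $U$ attach a \emph{strip}.
This is a graph on vertices $f_1,\dots,f_{6k}$, where $f_{6k}=x$ and the others are new, in which $f_if_j$ is an edge whenever $0<|i-j|\leq t$.
Strips are $t$-connected.
For $x\in V(U)$ let $F_x$ consist of the subtree of $U$ rooted at $x$ and the strips at its leaves.
Let $F$ be obtained from $F_\rho$ by adding vertices $a_1,\dots,a_s$, each adjacent to all vertices of all strips.

The bipartite graph $H$ has two \emph{copies} $f^-\in V_1$ and $f^+\in V_2$ of each vertex $f$ of $F$.
It has the edge $f^-g^+$ whenever $f=g$ or $fg\in E(F)$.
Since $F$ is $2$-connected, $H$ is a brace by \cref{thm:brace}.

We obtain $B$ by bisplitting each $a_i^+$ along $U$.
That is, we replace $a_i^+$ by vertices $b_i^x$ for $x\in V(U)$.
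For each child $y$ of each $x$ we add a connector $c_i^y$ adjacent to $b_i^y$ and $b_i^x$.
The neighbours of $a_i^+$ in the strip at a leaf $x$ are given to $b_i^x$, and the neighbour $a_i^-$ is given to $b_i^\rho$.
Then $B$ is bipartite and matching covered, and $H$ is both a matching minor and a brace of $B$.
As $k+s=\lfloor7k/4\rfloor-1$, the next two lemmas prove \cref{thm:large}.

\begin{lemma}
$\pmw(B)\leq k$.
\end{lemma}

\begin{proof}
Write $b_0^x=x^+$ and $c_0^x=x^-$ for $x\in V(U)$.
Let $Y_x$ consist of all copies of vertices of $F_x$ other than $x^-$, all $b_i^z$ with $z\in V(U)\cap V(F_x)$, and all $c_i^z$ with $z\in V(U)\cap V(F_x)$ and $z\neq x$.
Then $Y_x$ is closed and $\beta(Y_x)=s+1$.
We show by induction that $Y_x$ is $k$-buildable.
This suffices, because the complement of $Y_\rho$ is $\{\rho^-,a_1^-,\dots,a_s^-\}$ and has $s+1\leq k$ vertices.

Let $x$ be a leaf.
Start with the $k$ vertices $b_1^x,\dots,b_s^x,f_1^+,\dots,f_t^+$.
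Add the pairs $\{f_j^-,f_{j+t}^+\}$ for $j=1,\dots,6k-t$, and then the vertices $f_j^-$ for $6k-t<j<6k$ one at a time.
All these sets are closed with $\beta\leq k$, and the last one is $Y_x$.

Now let $x$ have children $y$ and $z$.
For $0\leq i\leq s$, all neighbours of $c_i^y$ lie in $Y_y\cup\{b_i^x\}$, and likewise for $z$.
Since $s+1\leq3\lceil k/4\rceil$, we can partition $\{0,\dots,s\}$ into sets $I_1,I_2,I_3$, possibly empty, of size at most $\lceil k/4\rceil=k-s-1$.

To $Y_y$ add the pairs $\{c_i^y,b_i^x\}$ for $i\in I_1$.
The resulting sets are closed with $\beta=s+1$.
Then add the vertices $c_i^y$ for $i\in I_2$ one at a time.
The porosity stays at most $s+1+|I_2|\leq k$.
Treat $Y_z$ in the same way, with the roles of $I_1$ and $I_2$ exchanged.
The two sets obtained are disjoint, and their union is closed with
\[
\beta=2(s+1)-|I_1|-|I_2|=s+1+|I_3|\leq k .
\]
Finally, for each $i\in I_3$ add the pair $\{c_i^y,b_i^x\}$ and then the vertex $c_i^z$.
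The sets remain closed, $\beta$ does not increase, and we arrive at $Y_x$.
\end{proof}

The second half of the next proof adapts the classical three-subtree argument for the pathwidth of trees, see \cite{EST94}.

\begin{lemma}
$\pmw(H)\geq k+s$.
\end{lemma}

\begin{proof}
For $X\subseteq V(H)$, call a vertex of $F$ \emph{inside}, \emph{split} or \emph{outside} if two, one or none of its copies lie in $X$.
A \emph{witness} is a split vertex, or an edge of $F$ from an inside vertex to an outside vertex.
Every connected subgraph of $F$ that has copies both in $X$ and in $\overline X$ contains a witness.
Given pairwise disjoint witnesses, take the edges $f^-g^+$ and $g^-f^+$ for each edge $fg$ among them, and $f^-f^+$ for every other vertex $f$.
This perfect matching shows that disjoint witnesses consisting of $p$ vertices and $r$ edges force $\por(X)\geq p+2r$.

Suppose $T$ is a decomposition of $H$ of width less than $k+s\leq 2k$.
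Let $T_0$ be the smallest subtree of $T$ containing the $2s$ copies of $a_1,\dots,a_s$.
It is a union of $2s-1$ paths.

We first show that for every strip, some edge of $T_0$ has copies of its vertices on both sides.
Otherwise all $12k$ copies lie in one branch of $T$ hanging off $T_0$.
Descending into this branch, we find a side $X$ that contains between $4k$ and $8k$ of them and no copy of any $a_i$.
Fewer than $2k$ vertices are split, so the strip has at least $k$ inside and at least $k$ outside vertices.
By Menger's Theorem it contains $t$ disjoint paths between these two sets, and hence $t$ disjoint witnesses.
These use at most $t$ inside vertices.
Joining $s$ of the remaining inside vertices to $a_1,\dots,a_s$ gives $s$ further witnesses, all of them edges.
So $\por(X)\geq t+2s=k+s$, a contradiction.

Next we show by induction on $j$ that for every $x\in V(U)$ of height $jq$, some edge of $T_0$ has $j+1$ disjoint witnesses in $F_x$.
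The case $j=0$ follows from the previous paragraph.
For $j\geq1$, choose such an edge for each of the $2^q>2(2s-1)$ descendants of $x$ at distance $q$.
For three of these descendants $y_1,y_2,y_3$ the chosen edges, which need not be distinct, lie on a common path.
We may therefore assume that they have sides $X_1\subseteq X_2\subseteq X_3$.
Then $F_{y_1}$ has a copy in $X_1\subseteq X_2$, and $F_{y_3}$ has a copy in $\overline{X_3}\subseteq\overline{X_2}$.
So the connected graph $F_x-V(F_{y_2})$ contains a witness for $X_2$.
Together with the $j$ witnesses in $F_{y_2}$ this completes the induction.

For $x=\rho$ we obtain a side of porosity at least $2k+1$, a contradiction.
\end{proof}

\begin{thebibliography}{GHW25}

\bibitem[Adl07]{Adl07}
I.~Adler.
Directed tree-width examples.
\emph{J. Combin. Theory Ser. B}, 97(5):718--725, 2007.

\bibitem[EST94]{EST94}
J.~A. Ellis, I.~H. Sudborough, and J.~S. Turner.
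The vertex separation and search number of a graph.
\emph{Inform. and Comput.}, 113(1):50--79, 1994.

\bibitem[GHW25]{GHW25}
A.~C. Giannopoulou, M.~Hatzel, and S.~Wiederrecht.
Braces of perfect matching width two.
\emph{Electron. J. Combin.}, 32(1):P1.36, 2025.
arXiv:1902.06307.

\bibitem[GKW21]{GKW21}
A.~C. Giannopoulou, S.~Kreutzer, and S.~Wiederrecht.
Excluding a planar matching minor in bipartite graphs.
arXiv:2106.00703, 2021.

\bibitem[GTW22]{GTW22}
A.~C. Giannopoulou, D.~M. Thilikos, and S.~Wiederrecht.
Excluding single-crossing matching minors in bipartite graphs.
arXiv:2212.09348, 2022.

\bibitem[HRW19]{HRW19}
M.~Hatzel, R.~Rabinovich, and S.~Wiederrecht.
Cyclewidth and the grid theorem for perfect matching width of bipartite graphs.
arXiv:1902.01322, 2019.

\bibitem[KHK25]{KHK25}
G.~Kim, M.~Hatzel, and S.~Kreutzer.
Directed treewidth is closed under taking butterfly minors.
arXiv:2503.23977, 2025.

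\bibitem[Lov87]{Lov87}
L.~Lov\'asz.
Matching structure and the matching lattice.
\emph{J. Combin. Theory Ser. B}, 43(2):187--222, 1987.

\bibitem[LP86]{LP86}
L.~Lov\'asz and M.~D. Plummer.
\emph{Matching Theory}.
North-Holland, 1986.

\bibitem[Nor05]{Nor05}
S.~Norine.
\emph{Matching structure and Pfaffian orientations of graphs}.
PhD thesis, Georgia Institute of Technology, 2005.

\bibitem[NT07]{NT07}
S.~Norine and R.~Thomas.
Generating bricks.
\emph{J. Combin. Theory Ser. B}, 97(5):769--817, 2007.

\bibitem[Plu80]{Plu80}
M.~D. Plummer.
On $n$-extendable graphs.
\emph{Discrete Math.}, 31(2):201--210, 1980.

\bibitem[Plu86]{Plu86}
M.~D. Plummer.
Matching extension in bipartite graphs.
\emph{Congr. Numer.}, 54:245--258, 1986.

\end{thebibliography}

\end{document}
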